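\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Equiangular lines with fixed angle $\arccos(1/(1+2\sqrt2))$:\\
a computer-free proof outside thirteen dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gossett, Jiang, Teets and Wellner found the maximum number of equiangular lines in $\R^d$ with angle $\arccos(1/(1+2\sqrt2))$, for every $d$, by a computer enumeration of 63673 graphs. We prove their formula by hand for $d \le 9$ and for $d \ge 23$. For $10 \le d \le 22$ we verify their lower bound but do not obtain the matching upper bound, so our argument replaces theirs only in part.
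\end{abstract}

\section{Introduction}

Write $N_\alpha(d)$ for the largest number of lines through the origin of $\R^d$ that pairwise meet at the angle $\arccos\alpha$. Lemmens and Seidel \cite{LS73} computed $N_{1/3}(d)$ for all $d$, and their conjecture on $N_{1/5}(d)$ for $d \ge 23$ was proved by Cao, Koolen, Lin and Yu \cite{CKLY22}. This paper concerns the intermediate value
\[
    \alpha^* = \frac{1}{1+2\sqrt2}.
\]
Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ21} showed that $N_{\alpha^*}(d) = \lfloor 3(d-1)/2 \rfloor$ once $d$ is very large. See Ge and Liu \cite{GL26} for an account of later work on the threshold in such results. Gossett, Jiang, Teets and Wellner \cite{GJTW26} then proved that $N_{\alpha^*}(d) = f(d)$ for every $d \ge 2$, where $f$ is as follows.

\begin{center}
\begin{tabular}{ccccccccccccccc}
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & $\ge 15$ \\ \hline
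$f(d)$ & 2 & 3 & 4 & 6 & 8 & 10 & 14 & 15 & 16 & 17 & 18 & 20 & 22 & $\max(24, \lfloor 3(d-1)/2 \rfloor)$
\end{tabular}
\end{center}

Their upper bound relies on two computer searches. We remove both searches in all but thirteen dimensions.

\begin{theorem} \label{thm:main}
For every $d \ge 2$ we have $N_{\alpha^*}(d) \ge f(d)$, and equality holds if $d \le 9$ or $d \ge 23$. For $10 \le d \le 22$ we have $N_{\alpha^*}(d) \le \min(2d-2, 33)$.
\end{theorem}

\textbf{This falls short of the full theorem of \cite{GJTW26}.} For $10 \le d \le 22$, the only proof of $N_{\alpha^*}(d) \le f(d)$ that we know is still their computation. Nothing below depends on that computation.

We pass from lines to graphs as van Lint and Seidel did \cite{vLS66}. Throughout,
\[
    \theta = \sqrt2, \qquad \eps = \theta - 1 \approx 0.4142, \qquad \rho = 1 - 1/\theta \approx 0.2929.
\]

\begin{definition}[Admissible graph]
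For a graph $G$ with adjacency matrix $A$, set $B = J/2 - A$ and $M = B + \theta I$. We call $G$ \emph{admissible} if $M$ is positive semidefinite. The \emph{rank} and the \emph{nullity} of $G$ are those of $M$.
\end{definition}

We identify the vertices of an admissible graph with vectors whose Gram matrix is $M$. They have squared length $\theta + 1/2$ and inner products $\pm 1/2$, so they span lines at the angle $\arccos\alpha^*$. Every system of such lines arises in this way. Hence $N_{\alpha^*}(d)$ is the largest order of an admissible graph of rank at most $d$.

Negating some of the vectors is called \emph{switching}. It complements the edges between those vertices and the rest, and it preserves the spectrum of $B$. We say that $G$ \emph{contains} $F$ if some switching of $G$ has $F$ as an induced subgraph. An admissible graph does not contain $K_5$, for which $\one^\top M \one < 0$. Our proof divides according to whether it contains $K_5^-$, the graph $K_5$ with one edge deleted.

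\begin{theorem} \label{thm:structure}
Let $G$ be an admissible graph of order $n$ and nullity $m$.
\begin{enumerate}[label=(\alph*)]
    \item If $G$ does not contain $K_5^-$, then $m \le 6$.
    \item If $G$ contains $K_5^-$, then its rank is at least $5$. If the rank is $5$, $6$ or $7$, then $n$ is at most $6$, $8$ or $10$, respectively.
    \item If $G$ contains $K_5^-$ and $n \ge 34$, then $m \le n/3 - 1$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}. Section~\ref{sec:without} proves (a) by counting negative eigenvalues. Section~\ref{sec:with} proves (b) and (c) by the pillar method of Lemmens and Seidel \cite{LS73}, applied to $K_5^-$ in place of a clique. Section~\ref{sec:open} records what is left undone.

\section{Proof of main theorem} \label{sec:main}

A \emph{cherry} is a path on three vertices, and a \emph{double cherry} is the disjoint union of two cherries. Both constructions in the next proof are known. Unions of cherries are used in \cite{JTYZZ21}, and the graph on $24$ vertices is from \cite{GJTW26}.

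\begin{proposition} \label{prop:lower}
For every $d \ge 2$ we have $N_{\alpha^*}(d) \ge f(d)$.
\end{proposition}

\begin{proof}
Edgeless graphs are admissible, which covers $d \le 4$. For $d \ge 3$, take $c = \lfloor (d-1)/2 \rfloor$ disjoint cherries and $d-1-2c$ isolated vertices. Here $\theta I - A$ is positive semidefinite of nullity $c$. So the graph is admissible of nullity at least $c-1$, and it gives $\lfloor 3(d-1)/2 \rfloor$ lines in $\R^d$.

Next take the Heawood graph, with parts $V_1$ and $V_2$. Add a set $V_3$ of four vertices, each joined to all of $V_2$. Then add a set $V_4$ of six vertices, one joined to each pair in $V_3$. Write $\one_i$ for the indicator vector of $V_i$. The spans of $\{\one_1 + \one_2, \one_4\}$ and $\{\one_1 - \one_2, \one_3\}$ are invariant under $B$, which acts on them by
\[
    \begin{pmatrix} 4 & 3 \\ 7 & 3 \end{pmatrix} \quad\text{and}\quad \begin{pmatrix} 3 & 2 \\ 7 & 2 \end{pmatrix}.
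\]
The eigenvalues $(7 \pm \sqrt{85})/2$ and $(5 \pm \sqrt{57})/2$ exceed $-\theta$. On the vectors that sum to zero on each $V_i$, the matrix $B$ acts as $-A$, with eigenvalues $\pm\theta$ and $0$. So this graph and its induced subgraphs are admissible.

The Heawood graph supports six independent null vectors of $M$. Moreover, every $g \in \R^{V_3}$ with sum zero gives a null vector, if we place $(g_i + g_j)/\theta$ on the vertex of $V_4$ joined to $i$ and $j$. Take in turn $g = (1,-1,0,0)$, $(0,0,1,-1)$ and $(1,1,-1,-1)$. We obtain subsets of $V_3 \cup V_4$ of sizes $6$, $8$ and $10$ that support one, two and three independent null vectors.

These subsets cover $d = 5, 6, 7$. Their unions with the Heawood graph give $20$, $22$ and $24$ lines for $d = 13, 14, 15$. The Heawood graph with any $d-8$ further vertices covers $8 \le d \le 12$.
\end{proof}

In low dimensions we use the fact that $\theta$ and $-\theta$ are algebraic conjugates. This idea goes back to Neumann (see \cite{LS73}). Lin and Yu \cite{LY20} used it for the bound $2d-2$, and also for $14$ lines in $\R^8$ at the present angle.

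\begin{lemma} \label{lem:galois}
Let $G$ be admissible of order $n$ and nullity $m$, and set $k = n - 2m$. The spectrum of $B$ consists of $\theta$ and $-\theta$, each $m$ times, and $k$ further eigenvalues. The elementary symmetric functions $\sigma_j$ of these $k$ eigenvalues satisfy
\[
    \sigma_1 = n/2, \qquad \sigma_2 = 2m, \qquad t_3 = 2mn - 2\sigma_3, \qquad t_4 = 2m(m+1) - \sigma_4,
\]
where $t_j$ is the number of $j$-sets that induce a switching of $K_j$. In particular, $k \ge 2$ if $m \ge 1$.
\end{lemma}

\begin{proof}
Since $B$ is rational, $\theta$ and $-\theta$ have the same multiplicity. Therefore
\[
    \det(I + xB) = (1 - 2x^2)^m (1 + \sigma_1 x + \sigma_2 x^2 + \cdots).
\]
The coefficient of $x^j$ on the left is the sum of the principal minors of order $j$. A switching of $K_j$ has minor $1 - j/2$. Any other graph on at most four vertices can be switched to have two isolated vertices, so its minor is zero. Now compare the coefficients of $x, x^2, x^3, x^4$.
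\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:structure}]
The lower bound is Proposition~\ref{prop:lower}. Let $G$ be admissible of order $n$ and nullity $m$, with $n - m \le d$. Either $m = 0$ or $2 \le k \le 2d - n$, so $n \le 2d-2$. This settles $d = 2$ and $d = 8$. In the following cases we suppose that $n = f(d) + 1$ and derive a contradiction.

\emph{Case $3 \le d \le 7$.} Here $n \le 11$ and $2 \le k \le 2d - n \le 3$, so $1 \le m \le 4$ and $\sigma_4 = 0$. The squares of the $k$ eigenvalues sum to $n^2/4 - 4m \le m^2 - m + 9/4$. The AM--GM inequality then gives $|\sigma_3| < 3m$. Hence
\[
    t_3 < 2m(2m+3) + 6m \le 8m(m+1) = 4t_4.
\]
So some triple lies in two of the $4$-sets counted by $t_4$. Since $G$ does not contain $K_5$, it contains $K_5^-$. This contradicts Theorem~\ref{thm:structure}(b).

\emph{Case $d = 9$.} Here $n = 16$, $m = 7$ and $k = 2$, and the two further eigenvalues are $4 \pm \theta$. Thus $C = B^2 - 2I$ is positive semidefinite of rank $2$, with nonzero eigenvalues $16 \pm 8\theta$. Its diagonal entries equal $2$, and all its entries lie in $\frac12\mathbb{Z}$. So its principal minors of order $2$ lie in $\{0, 7/4, 3, 15/4, 4\}$, and their sum is $128$.

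Because $C$ has rank $2$, the product of any two of these minors is a rational square. Hence all the nonzero ones are equal, and since they sum to $128$ they equal $4$. Then $C$ is the Gram matrix of vectors of squared length $2$ on two orthogonal lines. Its eigenvalues are therefore integers, a contradiction.

\emph{Case $d \ge 23$.} Here $n \ge 34$, so parts (a) and (c) of Theorem~\ref{thm:structure} give $m \le n/3 - 1$. Then $d \ge 2n/3 + 1$, that is, $n \le 3(d-1)/2$, a contradiction.

Finally, $N_{\alpha^*}(d) \le N_{\alpha^*}(23) = 33$ for $d \le 22$.
\end{proof}

\section{Graphs without $K_5^-$} \label{sec:without}

We reduce to graphs that do not contain $K_4$. Their structure is known from Frankl and F\"uredi \cite{FF84}, and from Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT90} in the form used here. We include the short argument.

\begin{lemma} \label{lem:k4free}
If an admissible graph $H$ has no triangle and no induced $2K_2$, then its adjacency matrix has at most $6$ positive eigenvalues.
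\end{lemma}

\begin{proof}
Suppose that $H$ is not bipartite. A shortest odd cycle is induced, so it has length five, say $c_0 c_1 c_2 c_3 c_4$. A vertex $w$ whose only neighbor on the cycle is $c_i$ would give the induced $2K_2$ with edges $wc_i$ and $c_{i+2}c_{i+3}$. So every vertex with a neighbor on the cycle lies in one of the sets $W_i$ of vertices adjacent to exactly $c_{i-1}$ and $c_{i+1}$ on it. Any other vertex is isolated, since an edge at it would form an induced $2K_2$ with some edge of the cycle.

There are no edges within $W_i$ or between $W_i$ and $W_{i+2}$, as $H$ has no triangle. Any $w \in W_i$ and $w' \in W_{i+1}$ are adjacent, as otherwise $wc_{i-1}$ and $w'c_{i+2}$ form an induced $2K_2$. Hence $A$ has rank at most $5$.

Suppose that $H$ is bipartite. The neighborhoods of the vertices on one side form a chain. If the chain has at most six nonempty members, then $A$ has rank at most $12$ and a symmetric spectrum, and we are done. Otherwise there are $x_1, \dots, x_7$ on one side and $y_1, \dots, y_7$ on the other, with $x_a$ adjacent to $y_b$ exactly when $a + b \ge 8$. Let $z$ equal $(1,1,1,1,0,-1,-1)$ on the $x_a$, its negative on the $y_b$, and zero elsewhere. Then $z^\top M z = 12\theta - 18 < 0$, a contradiction.
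\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
The nullity $m$ is at most the number $\nu$ of negative eigenvalues of $B + I$. Suppose that, after switching, $U$ is a clique of size four. Since $G$ contains neither $K_5$ nor $K_5^-$, every other vertex has exactly two neighbors in $U$. This says that $(B+I)\one_U = 0$. So deleting a vertex of $U$ does not change $\nu$.

Repeat this until the remaining graph $H$ does not contain $K_4$, and switch $H$ so that one vertex is isolated. Both $K_3 \cup K_1$ and $2K_2$ are switchings of $K_4$, so Lemma~\ref{lem:k4free} applies to $H$. Since $B + I = (J/2 + I) - A$ and $J/2 + I$ is positive definite, we get $\nu \le 6$.
\end{proof}

\section{Graphs with $K_5^-$} \label{sec:with}

In this section $G$ is admissible and contains $K_5^-$. After switching, we fix a triangle $a_1a_2a_3$ and two nonadjacent vertices $p, q$ that are adjacent to all three of its vertices. These five vertices form the \emph{base}.

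Switch every other vertex so that it has at least two neighbors in the triangle. Let $K$ be the set of those with three. As $G$ does not contain $K_5$, the set $K \cup \{p,q\}$ is independent. The vertices outside the base that miss $a_i$ form \emph{column} $i$. We split column $i$ into $X_i$, $P_i$, $Q_i$ and $Z_i$, according as a vertex is adjacent to neither of $p$ and $q$, to $p$ only, to $q$ only, or to both. We write $X = X_1 \cup X_2 \cup X_3$, and similarly $P$, $Q$ and $Z$.

\subsection{Projecting away from the base}

On the base, $B$ has eigenvalues $1, 1, 0$ and $(1 \pm \sqrt{33})/4$, so the five base vectors are linearly independent. Let $\pi$ be the orthogonal projection onto their span. For $v$ outside the base, call $\bar v = v - \pi v$ the \emph{residual} of $v$. The residuals span a space of dimension $n - m - 5$, and their Gram matrix has nullity $m$.

\begin{lemma} \label{lem:table}
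The value of $|\bar v|^2$ is $\theta$ on $X$, is $1$ on $P \cup Q$, is $2\eps$ on $K$, and is $0$ on $Z$. For distinct $u, v$ we have $\ip{\bar u}{\bar v} = c - A_{uv}$, with $c$ as follows.
\begin{center}
\begin{tabular}{lcc}
$u$ and $v$ lie in & same column & different columns \\ \hline
$X$ and $X$ & $0$ & $\eps$ \\
$P$ and $P$, or $Q$ and $Q$ & $-\eps$ & $0$ \\
two different sets among $X, P, Q$ & $\rho$ & $1 - \rho$
\end{tabular}
\end{center}
If $u \in K$, then $c$ is $\eps$, $0$ or $-2\rho$ according as $v$ lies in $X$, $P \cup Q$ or $K$.
\end{lemma}

\begin{proof}
Let $\{i,j,l\} = \{1,2,3\}$. Taking inner products with the five base vectors verifies that
\[
    \pi u = \begin{cases}
        \rho(p + q + \theta a_i) & \text{if } u \in X_i, \\
        \eps a_i - (a_1 + a_2 + a_3 + p)/\theta & \text{if } u \in P_i, \\
        -(p + q + a_i) - \theta(a_j + a_l) & \text{if } u \in Z_i, \\
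        -(a_1 + a_2 + a_3) - \eps(p+q) & \text{if } u \in K.
    \end{cases}
\]
The case $u \in Q_i$ is symmetric to $u \in P_i$. Now use $\ip{\bar u}{\bar v} = \ip{u}{v} - \ip{\pi u}{v}$.
\end{proof}

By the Cauchy--Schwarz inequality, each $P_i$ and each $Q_i$ is independent, and there is no edge between $K$ and $P \cup Q$. The residuals of $P_i$ therefore have Gram matrix $\theta I - \eps J$, which forces $|P_i| \le 3$. Likewise $|Q_i| \le 3$ and $|K| \le 2$.

The residuals of $X_i$ have Gram matrix $\theta I - A$. So each component of $X_i$ is an isolated vertex, an edge or a cherry, and different components are orthogonal.

\begin{lemma} \label{lem:double}
\begin{enumerate}[label=(\roman*)]
    \item If $G$ contains a double cherry, then the base can be chosen so that $K = \varnothing$ and both $Z$ and column $3$ consist of the same single vertex.
    \item If $G$ does not contain a double cherry, then for every base $Z$ is empty, $P$ and $Q$ are independent sets, and no component of any $X_i$ is a cherry.
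\end{enumerate}
\end{lemma}

\begin{proof}
If $z \in Z_3$, then the base and $z$ induce the join of the edge $a_1a_2$ with the $4$-cycle $p\,a_3\,q\,z$. Switching $\{p, q, a_1\}$ turns this join into a double cherry.

For (i), we may thus choose the base so that there is some $z \in Z_3$. Then $z = \pi z$, so $\ip{\pi z}{v} = \pm 1/2$ for every other $v$. But this number is irrational if $v$ lies in $K$ or in column $3$, and it equals $3/2$ if $v \in Z_1 \cup Z_2$.

For (ii), we have just seen that $Z$ is empty. Adjacent vertices $u \in P_1$ and $v \in P_2$ would give the join of the edge $pa_3$ with the $4$-cycle $a_1a_2uv$. A cherry in $X_i$ would form a double cherry with $p\,a_i\,q$.
\end{proof}

\subsection{Small rank}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
The base shows that the rank is at least $5$. By Lemma~\ref{lem:double}, we may assume that at most one residual is zero. By Lemma~\ref{lem:table}, any two nonzero residuals span lines at an angle of at least $45^\circ$, with one exception. Two adjacent vertices of $P$, or of $Q$, have opposite residuals, and we call them an \emph{opposite pair}. In particular, a line carries at most two nonzero residuals. This settles ranks $5$ and $6$.

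In rank $7$ the residuals lie in a plane, and hence on at most four lines. If $G$ does not contain a double cherry, then $n \le 9$ by Lemma~\ref{lem:double}(ii). Otherwise take the base from Lemma~\ref{lem:double}(i), and suppose that $n \ge 11$. There are then at least five nonzero residuals. So there is an opposite pair, say $u \in P_1$ and $u' \in P_2$.

A further vertex of $P$ would have inner product $\eps$ with $\bar u$ or $\bar u'$, which Lemma~\ref{lem:table} does not allow. So $P = \{u, u'\}$, and no nonzero residual is orthogonal to $\bar u$. Four lines would have to be equally spaced, so there are only three. Hence $Q$ is also an opposite pair, and the third line carries a vertex $x$ of $X$, say $x \in X_1$.

Let $w \in Q_1$. The three inner products among $\bar u, \bar w, \bar x$ lie in $\{\rho, \rho - 1\}$. Their Gram determinant is therefore one of $4 - 2\theta$, $2 - \theta$, $\eps$ and $-1$. None of these is zero, a contradiction.
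\end{proof}

\subsection{Sizes of the parts}

The \emph{load} of a vertex $v$ on a set $R$ is the squared length of the projection of $\bar v$ onto the span of the residuals of $R$. Loads on mutually orthogonal sets add up to at most $|\bar v|^2$.

\begin{lemma} \label{lem:sizes}
\begin{enumerate}[label=(\roman*)]
    \item If the residuals of $U \subseteq X_i$ have the same projection onto some subspace, of squared length $c > 0$, then $|U| \le \theta/c$.
    \item Let $R = P_j$ and $v \in X \cup Q$, or let $R = Q_j$ and $v \in X \cup P$. The load of $v$ on $R$ is at least $\rho^2$, $\rho$ or $1/2$ if $|R|$ is $1$, $2$ or $3$, respectively. Moreover, for every $i$ we have $|X_i| \le 8$ if $|R| = 2$, and $|X_i| \le 6$ if $|R| = 3$.
    \item If $P \cup Q \ne \varnothing$, then $|X_i| \le 16$ for every $i$.
    \item Let $j \ne i$ and $X_j \ne \varnothing$. If no component of $X_i$ is a cherry, then $|X_i| \le 11$. Otherwise $|X_i| \le 17$ and $|X_j| \le 5$.
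\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $c|U|^2 \le |\sum_{u \in U} \bar u|^2 \le \theta|U|$.

(ii) The inner products of $\bar v$ with the residuals of $R$ form a vector $\pm(\rho\one - \one_S)$ for some $S \subseteq R$, where the sign depends only on the column of $v$. Inverting $\theta I - \eps J$ shows that the load is
\[
    \frac1\theta \left( |S| - \rho + \frac{(1 - |S|)^2}{2 + \theta - |R|} \right).
\]
This exceeds $\theta$ if $|S| \ge 2$, and it equals $1/2$ if $|S| = 1$. For $S = \varnothing$ it equals $\rho^2$, $\rho$ or $3/2$ if $|R|$ is $1$, $2$ or $3$, and the last value is too large to occur. Vertices of $X_i$ with the same $S$ have the same projection. So (i) gives $|X_i| \le 4 + 2 + 2$ if $|R| = 2$, and $|X_i| \le 2 + 2 + 2$ if $|R| = 3$.

(iii) Let $v \in P \cup Q$. Its load on an isolated vertex of $X_i$ is at least $\rho^2/\theta$. For an edge $ab$ of $X_i$ we have $|\bar a + \bar b|^2 = 2\eps$ and $|\ip{\bar v}{\bar a + \bar b}| \ge \eps$. So the load of $v$ on any larger component is at least $\eps/2 > 3\rho^2/\theta$. Hence $|X_i| \le \theta/\rho^2 < 17$.

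(iv) Let $x \in X_j$. Its load on an isolated vertex of $X_i$ is $2\eps^2/\theta$ if they are adjacent, and $\eps^2/\theta$ if not. For an edge component $ab$, we compute with the orthogonal vectors $\bar a \pm \bar b$. The load is $2\eps^2/\theta$ if $x$ is adjacent to one end, and $2\eps$ if it is adjacent to neither. It would be $4\eps > \theta$ if $x$ were adjacent to both. Without cherries we get $|X_i| \le 2/\eps^2 < 12$.

For a cherry $a\,b\,a'$ in $X_i$ we have $\bar a + \theta \bar b + \bar a' = 0$. Taking the inner product with $\bar x$ shows that $x$ is adjacent to $b$ and to neither $a$ nor $a'$. So all vertices of $X_j$ have the same projection onto the span of this cherry, with load $2\eps^2/\theta$. Hence $|X_i| \le 3/\eps^2 < 18$, and $|X_j| \le 1/\eps^2 < 6$ by (i).
\end{proof}

Let $\kappa$ be the largest number of common neighbors of a triangle, taken over all switchings of $G$.

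\begin{lemma} \label{lem:words}
Suppose that $\kappa = 2$ and that $G$ does not contain a double cherry. If at least two of $X_1, X_2, X_3$ are nonempty, then $|X| \le 21$.
\end{lemma}

\begin{proof}
Let $X_i$ have $s_i$ vertices, $e_i$ edges and $\ell_i = s_i - e_i$ components. Each component is an isolated vertex or an edge. Fix $i \ne j$.

A vertex $x \in X_j$ is adjacent to exactly one end of each edge $ab$ of $X_i$. Indeed, we saw above that it is not adjacent to both. If it were adjacent to neither, then switching $\{a, b\}$ would give the triangle $a\,b\,a_i$ three common neighbors $p, q, x$.

Sum the residuals of the non-isolated vertices of $X_i$, and do the same for $X_j$. The two sums have squared lengths $2\eps e_i$ and $2\eps e_j$, and inner product $-2\eps^2 e_i e_j$. Hence $\eps^2 e_ie_j \le 1$, that is,
\begin{equation} \label{eq:edges}
    e_i e_j \le 5.
\end{equation}

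Choose one vertex in each component of $X_i$. The adjacencies of $x \in X_j$ to the chosen vertices form its \emph{word}, an element of $\{0,1\}^{\ell_i}$. Adjacent vertices of $X_j$ have complementary words.

Let $\tilde x$ be the part of $\bar x$ orthogonal to the residuals of $X_i$, and let $\delta(x)$ be the number of isolated vertices of $X_i$ adjacent to $x$. Suppose that $x, x' \in X_j$ are distinct and nonadjacent, and that their words differ at $h$ isolated vertices and at $g$ edges. Projecting onto each component as in Lemma~\ref{lem:sizes}(iv) gives
\begin{equation} \label{eq:dist}
    \theta|\tilde x|^2 = 2 - \eps^2(s_i + \delta(x)), \qquad \theta|\tilde x - \tilde x'|^2 = 4 - h - (4 - 2\theta)g.
\end{equation}
If $h + g \ge 4$, then $h = 4$, $g = 0$ and $\tilde x = \tilde x'$, so $\delta(x) = \delta(x')$. In that case each of $x, x'$ has two isolated neighbors in $X_i$ that the other lacks, and these six vertices induce a double cherry. So the words of nonadjacent vertices are at distance at most $3$. This has three consequences.

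\begin{enumerate}[label=(\Alph*)]
    \item \emph{If $e_j \ge 1$ and $\ell_j \ge 2$, then $\ell_i \le 6$.} Indeed, some word is within distance $3$ of two complementary words.
    \item \emph{If $e_j \ge 2$ and $\ell_j \ge 3$, then $\ell_i \le 5$.} Otherwise $\ell_i = 6$. Take one vertex from each of two edges of $X_j$ and one from a third component. Their words are pairwise at distance exactly $3$, which parity forbids.
    \item \emph{If $s_i \ge 9$, or if $s_i = 8$ and $e_i = 0$, then $\ell_j \le 4$.} Otherwise $X_j$ has three pairwise nonadjacent vertices whose words have weights of the same parity, so $h + g \le 2$ for each pair. By \eqref{eq:dist}, the three values of $\theta|\tilde x - \tilde x'|^2$ sum to at least $12\eps > 4.9$, and to at least $6$ if $e_i = 0$. But this sum is at most $3\sum\theta|\tilde x|^2 \le 9(2 - \eps^2 s_i)$. The last quantity is less than $4.2$ for $s_i \ge 9$, and less than $5.7$ for $s_i = 8$.
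\end{enumerate}

Now suppose that $|X| \ge 22$, with $s_1 \ge s_2 \ge s_3$. By Lemma~\ref{lem:sizes}(iv) we have $8 \le s_1 \le 11$, and so $s_2 \ge 6$. In particular $\ell_1, \ell_2 \ge 3$.

We claim that $e_2 \ge 2$. If $s_1 \ge 9$ or $e_1 = 0$, this follows from (C). Otherwise $s_1 = 8$, $s_2 \ge 7$ and $e_1 \ge 1$. Then (A) gives $e_2 \ge 1$, a second use of (A) gives $e_1 \ge 2$, and (B) gives $e_2 \ge 2$.

By the claim and (B), $\ell_1 \le 5$. Hence $e_1 \ge 3$, which contradicts \eqref{eq:edges}.
\end{proof}

\subsection{Large order}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(c)]
Let $n \ge 34$. Suppose first that $G$ contains a double cherry, and take the base from Lemma~\ref{lem:double}(i). Then
\[
    n = 6 + |X_1| + |X_2| + |P_1| + |P_2| + |Q_1| + |Q_2|.
\]
If the largest of the last four sets has size $2$ or $3$, then Lemma~\ref{lem:sizes}(ii) gives $n \le 6 + 16 + 8$ or $n \le 6 + 12 + 12$. Both are too small, so $|P \cup Q| \le 4$ and $|X| \ge 24$. By Lemma~\ref{lem:sizes}(iv), one of $X_1$ and $X_2$ is empty, say $X_2$. By Lemma~\ref{lem:sizes}(iii), $P$ and $Q$ are empty too. The residuals now consist of one zero vector and those of $X_1$, whose Gram matrix is $\theta I - A$. So $m - 1$ is the number of cherries in $X_1$, and $m \le 1 + (n-6)/3 = n/3 - 1$.

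From now on $G$ does not contain a double cherry. Choose the base so that its triangle has $\kappa$ common neighbors. Then $\kappa = 2 + |K| \le 4$. Every vertex of $P_i \cup \{a_i\}$ is adjacent to the whole triangle formed by $p$ and the two $a_j$ with $j \ne i$. Hence $|P_i| \le \kappa - 1$, and likewise $|Q_i| \le \kappa - 1$.

\emph{Case $\kappa = 2$.} Here $|X| \ge n - 11 \ge 23$. By Lemma~\ref{lem:words} only one $X_i$ is nonempty, and by Lemma~\ref{lem:sizes}(iii) the sets $P$ and $Q$ are empty. As $X_i$ has no cherry, $m = 0$.

In the two remaining cases we show that $n \le 33$. Any two vertices of $K^+ = K \cup \{p,q\}$ can play the roles of $p$ and $q$. So by Lemma~\ref{lem:double}(ii), a vertex in a column has at most one neighbor in $K^+$. For $u \in K^+$, let \emph{row} $u$ be the set of column vertices adjacent to $u$; thus $P$ is row $p$. Let $Y_i \subseteq X_i$ be the set of vertices of column $i$ that lie in no row.

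\emph{Case $\kappa = 4$.} Let $K = \{s, s'\}$. We have $|\bar s + \bar s'|^2 = 4\eps\rho$, and $\ip{\bar y}{\bar s + \bar s'} = 2\eps$ for every $y \in Y_1 \cup Y_2 \cup Y_3$. This is equality in the Cauchy--Schwarz inequality, so all such $y$ have the same residual. By Lemma~\ref{lem:table}, there is at most one of them.

Suppose that $Q \ne \varnothing$. The sets $P_1, P_2, P_3$ are mutually orthogonal, so a vertex of $Q$ has total load at most $1$ on them. By Lemma~\ref{lem:sizes}(ii), the sizes $(3,3,1)$ and $(3,2,2)$ would give loads of at least $1 + \rho^2$ and $1/2 + 2\rho$, both larger than $1$. Hence $|P| \le 6$. By symmetry, either every row has at most $6$ vertices, or there is a single nonempty row, with at most $9$ vertices. Therefore $n \le 7 + 1 + 24 = 32$.

\emph{Case $\kappa = 3$.} Let $K = \{s\}$. It suffices to show that each column has at most $9$ vertices. All residuals of $Y_i$ have the same projection onto $\bar s$, of squared length $\eps/2$. So $|Y_i| \le 6$ by Lemma~\ref{lem:sizes}(i). Suppose that column $i$ has at least $10$ vertices. Each row meets it in at most two vertices. So $|Y_i| \ge 4$, and some row meets it in exactly two, say $P_i = \{r, r'\}$.

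The set $Y_i$ is independent. Indeed, an edge $yy'$ would give $\bar y + \bar y' = \bar s$, by equality in the Cauchy--Schwarz inequality. But $\ip{\bar s}{\bar r} = 0$, whereas $\ip{\bar y + \bar y'}{\bar r} \in 2\rho + \mathbb{Z}$.

The vertices of $Y_i$ adjacent to neither $r$ nor $r'$ have the same projection onto the span of $\bar s, \bar r, \bar r'$, of squared length $\eps/2 + \rho = 1/2$. So there are at most two of them. Each of $r, r'$ has at most one neighbor in $Y_i$, since a cherry centered there would form a double cherry with $q\,a_i\,s$. Hence $|Y_i| = 4$, each of $r, r'$ has exactly one neighbor in $Y_i$, and these two neighbors differ.

It follows that $|Q_i| = 2$, and the same conclusion holds for $Q_i$. Pick $w \in Q_i$ whose neighbor $y'$ in $Y_i$ differs from the neighbor $y$ of $r$. If $r$ and $w$ are nonadjacent, then $y\,r\,p$ and $y'\,w\,q$ form a double cherry. If they are adjacent, then $|\bar r + \bar w|^2 = 2\rho < 0.6$. Yet the projection of $\bar r + \bar w$ onto the span of the residuals of $Y_i$ has squared length
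\[
    \frac{2(2\rho - 1)^2 + 2(2\rho)^2}{\theta} > 0.7.
\]
Both alternatives are impossible, so $n \le 6 + 27 = 33$.
\end{proof}

\section{Concluding remarks} \label{sec:open}

Many of the graphs enumerated in \cite{GJTW26} play no role in our proof. For example, the largest one has $28$ vertices and satisfies $B + I \succeq 0$. It therefore does not contain $K_5^-$, and Theorem~\ref{thm:structure}(a) deals with it and all its subgraphs at once.

In the range $10 \le d \le 22$ we have $f(d) - d \ge 6$. So a counterexample to $N_{\alpha^*}(d) = f(d)$ would have nullity at least $7$, and it would contain $K_5^-$. A complete computer-free proof thus needs only the following, which is true by \cite{GJTW26} but which we have not been able to prove by hand.

\begin{problem}
Show, without a computer, that no admissible graph containing $K_5^-$ has order $n$ and nullity at least $m$, where $(n,m)$ is one of
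\[
    (17,7),\ (18,7),\ (19,7),\ (21,8),\ (23,9),\ (25,8),\ (26,8),\ (28,9),\ (29,9),\ (31,10),\ (32,10).
\]
\end{problem}

\end{document}
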